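\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{main}{Main Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L^1}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddr}{\tfrac{d}{dr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sflow}{\operatorname{sf}}

\begin{document}
\title{The spectral shift function and the flow of singular spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007 Azamov, Carey and Sukochev showed that the spectral shift function, defined by the Birman--Solomyak integral, computes spectral flow for bounded perturbations of an operator with compact resolvent in a semifinite von Neumann algebra. Later work of Azamov and Daniels showed that the singular part of this function remains integer valued inside the essential spectrum, for a class of piecewise analytic paths of resolvent comparable operators. We treat every absolutely continuous path whose velocity, compressed to compact spectral intervals, has integrable trace norm. The domains may vary and the essential spectrum is arbitrary. For the usual trace we prove that almost every level is met by the singular spectrum only finitely many times, that each such crossing has a definite direction, and that the singular spectral shift function is the signed sum of the multiplicities. Its pure point and singular continuous parts are separately integer valued. This applies to Schr\"odinger operators in every dimension. In a general semifinite algebra we prove the corresponding formula for eigenvalues, embedded or not, and recover the original theorem at Fredholm levels.
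\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Overview}
Spectral flow counts, with signs, the spectrum which passes a level $\lambda$ while a self-adjoint operator is deformed. Krein's spectral shift function $\xi$ \cite{Kr} also measures displacement of spectrum, but does so through traces. The two are linked by the formula of Birman and Solomyak \cite{BS},
\begin{equation}\label{BS0}
 \int_\Delta \xi(\lambda)\,d\lambda=\int_0^1\tau\big(\dot D_r\,E^{D_r}(\Delta)\big)\,dr .
\end{equation}
Building on \cite{CP,ACDS}, Azamov, Carey and Sukochev \cite{ACS} took \eqref{BS0} as the definition of $\xi$ for $D_r=D_0+rV$, where $D_0$ has compact resolvent in a semifinite von Neumann algebra $(\cN,\tau)$ and $V=V^*\in\cN$. Their main theorem is the identity
\begin{equation}\label{ACS}
 \sflow(\lambda)=\xi(\lambda)+\tfrac12\tau[\ker(D_1-\lambda)]-\tfrac12\tau[\ker(D_0-\lambda)].
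\end{equation}
They proposed that \eqref{BS0} should define $\xi$ whenever its right side is meaningful. This paper asks what $\xi$ counts in that generality.

Subsequent work has gone in two directions. The first enlarges the class of paths and keeps $\lambda$ outside the essential spectrum. Wahl \cite{Wa} and Carey, Potapov and Sukochev \cite{CPS} proved integral formulae for differentiable paths of Fredholm operators with a common domain. Alexander, Carey, Levitina and Rennie \cite{ACLR} treat Schatten differentiable paths of unitaries, and reach moving domains through the Cayley transform.

The second direction enters the essential spectrum. Azamov and Sukochev \cite{AS} proved that the measure \eqref{BS0} is absolutely continuous on trace compatible affine spaces, where $Vf(D)$ is trace class for test functions $f$. Azamov \cite{Az1} replaced $E^{D_r}$ by its singular part. He proved, for trace class perturbations in $\cB(\cH)$, that the resulting function $\xi^{s}$ is integer valued. The work closest to ours is its extension by Azamov and Daniels \cite{AD}; see also \cite{Da}. They consider paths $D_0+F^*J_rF$ with $F(D_0-i)^{-1}$ Hilbert--Schmidt and $J_r$ piecewise analytic. This covers bounded integrable perturbations of Schr\"odinger operators in dimensions at most three. The integer $\xi^s(\lambda)$ is identified there with a difference of winding numbers of the scattering matrix and, on straight lines, with the total resonance index \cite{Az2}, which counts poles in the complex coupling constant. The proofs use the limiting absorption principle and analyticity in $r$. Related results on singular spectrum include the operator valued averaging theorems of \cite{LT,LST} and the multiplicity bounds of \cite{MD}.

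We dispense with analyticity, with the fixed factor $F$ and with resolvent comparability. We also obtain a stronger conclusion than integrality. The function $\xi^s$ is given by a crossing formula of the kind Robbin and Salamon \cite{RS} gave for discrete spectrum, even when the operators have no eigenvalues.

\subsection*{Summary of results}
Let $\Omega\subseteq\R$ be an open interval and let $D_r$, $r\in[0,1]$, be self-adjoint operators affiliated with $\cN$, with spectral measures $E_r$. Suppose that $f(D_r)$ is absolutely continuous in norm for each $f\in C_c^\infty(\Omega)$. This gives a meaning to the compressed velocity $\dot D_r^\Delta=E_r(\Delta)\dot D_rE_r(\Delta)$. We call the path \emph{admissible} if
\[
 \int_0^1\|\dot D_r^\Delta\|_1\,dr<\infty\qquad\text{for every compact }\Delta\subset\Omega .
\]
Put $\Phi_r(\Delta)=\tau(\dot D_r^\Delta)$ and $\Xi=\int_0^1\Phi_r\,dr$. Integrating the Lebesgue decomposition of $\Phi_r$ splits $\Xi$ into $\Xi^{ac}+\Xi^{sc}+\Xi^{pp}$. A superscript $s$ denotes the sum of the last two parts.

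A crossing is described by two numbers. Its direction $\sigma(r,\lambda)$ is the sign of $\Phi_r$ on small intervals centred at $\lambda$. Its multiplicity $m(D_r,\lambda)$ is the number of independent directions in which $E_r$ has infinite derivative at $\lambda$; see Definition \ref{D:mult}.

\begin{main}
Let $\{D_r\}$ be admissible over $\Omega$.
\begin{enumerate}
\item[(i)] The measure $\Xi$ and its three parts have densities $\xi,\xi^{ac},\xi^{sc},\xi^{pp}$ in $L^1_{\rm loc}(\Omega)$.
\item[(ii)] Formula \eqref{ACS} holds at every $\lambda\in\Omega$ for which all $D_r-\lambda$ are $\tau$-Fredholm. Here $\xi(\lambda)$ is the mean of the one-sided limits.
\item[(iii)] For almost every $\lambda\in\Omega$,
\[
 \xi^{pp}(\lambda)=\sum_{r\in[0,1]}\sigma(r,\lambda)\,\tau[\ker(D_r-\lambda)] .
\]
The sum converges absolutely, and on each nonzero kernel the compressed velocity is a nonzero scalar.
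\item[(iv)] Let $(\cN,\tau)=(\cB(\cH),\Tr)$. For almost every $\lambda\in\Omega$ the sum $\sum_r m(D_r,\lambda)$ is finite, $\sigma(r,\lambda)=\pm1$ whenever $m(D_r,\lambda)\ne0$, and
\[
 \xi^{s}(\lambda)=\sum_{r\in[0,1]}\sigma(r,\lambda)\,m(D_r,\lambda).
\]
Both $\xi^{pp}$ and $\xi^{sc}$ are integer valued. The unsigned count satisfies
\[
 \int_\Delta\sum_{r\in[0,1]} m(D_r,\lambda)\,d\lambda=\int_0^1|\Phi^s_r|(\Delta)\,dr,\qquad \Delta\subseteq\Omega\text{ Borel}.
\]
\end{enumerate}
\end{main}

Part (iv) is the principal result. Parts (i) and (ii) carry known conclusions over to a larger class of paths and contain the theorem of \cite{ACS}. The parts $\xi^{pp}$ and $\xi^{sc}$ were already considered by Azamov, for instance in \cite{Az3}. We do not address the question in \cite{Az4} of integrality under the limiting absorption principle alone, with no trace condition.

Section \ref{S1} contains preliminaries. In Section \ref{S2} we show that, on each compact spectral interval, an admissible path is unitarily equivalent to a bounded path with trace class velocity. This gives (i). Section \ref{S3} proves the rest. For (iv) we trap a short piece of the path between two fixed operators, whose spectral shift function bounds the multiplicities of all the operators in between. We then compute the jumps of $\xi$ as a function of the path parameter. The two calculations give opposite inequalities, and the theorem is the resulting case of equality.

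\section{Notation and preliminary results}\label{S1}

\subsection{Notation}
Throughout, $\cN$ is a von Neumann algebra on a separable Hilbert space $\cH$, and $\tau$ is a faithful normal semifinite trace on it. The ideal of $T\in\cN$ with $\|T\|_1=\tau(|T|)<\infty$ is $\cL$. We write $E^D$ for the spectral measure of $D$, and put $\Theta_x=\langle\cdot,x\rangle x$ and $I_\eps(\lambda)=(\lambda-\eps,\lambda+\eps)$. We use freely the differentiation and disintegration theorems for measures \cite{AFP} and the theory of direct integrals \cite{Di}.

Define a Borel measure $\fn$ on $[0,1]\times\R$ by
\[
 \int g\,d\fn=\int_\R\sum_{r\in[0,1]}g(r,\lambda)\,d\lambda,\qquad g\ge0\text{ Borel}.
\]
If $\mathcal P_k$ is the partition of $[0,1]$ into $2^k$ equal intervals, then
\begin{equation}\label{dyadic}
 \sum_{I\in\mathcal P_k}\sup_{r\in I}g(r,\lambda)\ \uparrow\ \sum_r g(r,\lambda).
\end{equation}
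Projections of Borel sets are Lebesgue measurable, so all these functions of $\lambda$ are measurable. A property holds $\fn$-almost everywhere exactly when, for almost every $\lambda$, it holds for \emph{all} $r$.

A family $A_r\in\cN$ is \emph{absolutely continuous} if $\|A_t-A_r\|\le\int_r^tg$ for some $g\in L^1[0,1]$ and all $r<t$. Absolutely continuous curves in $\cH$ are differentiable almost everywhere, and the difference quotients of $A_r$ are bounded at Lebesgue points of $g$. Hence $\dot A_r$ exists in the strong$^*$ sense for almost all $r$, it integrates to $A_r$, and the Leibniz rule holds. On exceptional null sets, taken to be Borel, we set derivatives equal to zero. If $Z_r=-Z_r^*\in\cN$ is strongly measurable with integrable norm, the Dyson series solves $\dot W_r=Z_rW_r$, $W_0=1$, by an absolutely continuous family of unitaries.

A \emph{trace class path} is an absolutely continuous family $H_r=H_r^*\in\cN$ with $\int_0^1\|\dot H_r\|_1\,dr<\infty$. Since the predual of $\cN$ is separable, $\dot H_r$ is then Bochner integrable for $\|\cdot\|_1$. Thus $H_t-H_r\in\cL$ and
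\begin{equation}\label{diff}
 \|H_{r+h}-H_r-h\dot H_r\|_1=o(h)\qquad\text{for almost every }r .
\end{equation}

\subsection{Double operator integrals and Krein's function}
We need double operator integrals \cite{ACDS} only for bounded $B=B^*\in\cN$ and smooth symbols $\phi(x,y)$. Expand $\phi$ in a rapidly convergent Fourier series on a square containing $[-\|B\|,\|B\|]^2$, and let a product $\alpha(x)\beta(y)$ act as $X\mapsto\alpha(B)X\beta(B)$. The resulting map $T^B_\phi$ is linear and multiplicative in $\phi$. It is bounded for both $\|\cdot\|$ and $\|\cdot\|_1$, uniformly for $B$ in bounded sets. Put $f^{[1]}(x,y)=(f(x)-f(y))/(x-y)$. For smooth $f$ and absolutely continuous $B_r$, the family $f(B_r)$ is absolutely continuous and
\begin{equation}\label{DK}
 \ddr f(B_r)=T^{B_r}_{f^{[1]}}(\dot B_r).
\end{equation}

Krein's theorem \cite{Kr}, extended to semifinite algebras in \cite{CPi,ADS}, says the following. If $H,H'\in\cN$ are self-adjoint and $H'-H\in\cL$, there is a unique compactly supported real function $\xi_{H',H}\in L^1(\R)$ such that
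\begin{equation}\label{Krein}
 \tau\big(p(H')-p(H)\big)=\int p'\,\xi_{H',H}\,d\lambda
\end{equation}
for all polynomials $p$. It satisfies $\|\xi_{H',H}\|_{L^1}\le\|H'-H\|_1$. By uniqueness it is additive for direct sums, and $\xi_{H'',H}=\xi_{H'',H'}+\xi_{H',H}$. For a trace class path,
\begin{equation}\label{BS}
 \int_\Delta\xi_{H_b,H_a}\,d\lambda=\int_a^b\tau\big(\dot H_rE^{H_r}(\Delta)\big)\,dr ,
\end{equation}
because the two sides are compactly supported measures with the same moments. In particular $\xi_{H',H}\ge0$ if $H'\ge H$. In $\cB(\cH)$ we also use Krein's rank one formula
\begin{equation}\label{rankone}
 \xi_{H+c\Theta_y,H}(x)=\tfrac1\pi\lim_{\eps\downarrow0}\arg\big(1+c\langle(H-x-i\eps)^{-1}y,y\rangle\big),
\end{equation}
which holds almost everywhere with the principal branch of the argument.

\subsection{A pointwise multiplicity function}
Spectral multiplicity is defined only up to null sets which depend on the operator. To count crossings of a given level we need a version defined everywhere.

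\begin{defn}\label{D:mult}
Fix an orthonormal basis $(e_n)$ of $\cH$. For $D=D^*$ and $\lambda\in\R$, let $m(D,\lambda)$ be the supremum of the cardinalities of the finite nonempty sets $F$ for which
\[
 \lim_{\eps\downarrow0}\ \frac1\eps\min\big\{\|E^D(I_\eps(\lambda))u\|^2: u\in\operatorname{span}\{e_n\}_{n\in F},\ \|u\|=1\big\}=\infty .
\]
If there is no such set, put $m(D,\lambda)=0$.
\end{defn}

By monotonicity it suffices to take the limit along $\eps=2^{-k}$. Also by monotonicity, $m(f(D),f(\lambda))=m(D,\lambda)$ if $D$ is bounded and $f$ is smooth with $f'>0$ on an open interval containing $\lambda$ and the spectrum. Theorem \ref{T:main} will show that the choice of basis has no effect at almost every level.

Let $Q$ be the projection onto the singular subspace of $D$. Diagonalise $D$ there as
\begin{equation}\label{dirint}
 Q\cH=\int^\oplus\fh_\lambda\,d\nu(\lambda),
\end{equation}
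with $\nu$ finite and singular and $\fh_\lambda\ne0$.

\begin{lemma}\label{L:mult}
The set $S=\{\lambda:m(D,\lambda)>0\}$ is Lebesgue null, and $m(D,\lambda)\ge\dim\fh_\lambda$ for $\nu$-almost every $\lambda$. In particular $E^D(S)=Q$.
\end{lemma}

\begin{proof}
At a point of $S$ one of the measures $\langle E^D(\cdot)e_n,e_n\rangle$ has infinite derivative, so $S$ is null. Let $e_n(\lambda)$ be the field representing $Qe_n$. For $\nu$-almost every $\lambda$ these vectors span a dense subspace of $\fh_\lambda$, we have $\nu(I_\eps(\lambda))/\eps\to\infty$, and
\[
 \langle QE^D(I_\eps(\lambda))e_k,e_n\rangle\big/\nu(I_\eps(\lambda))\to\langle e_k(\lambda),e_n(\lambda)\rangle\qquad\text{for all }k,n .
\]
At such a point, every $F$ for which the vectors $e_n(\lambda)$, $n\in F$, are linearly independent satisfies the condition in the definition.
\end{proof}

\section{Spectral shift function}\label{S2}

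\subsection{Admissible paths}
Let $D_r$, $r\in[0,1]$, be self-adjoint operators affiliated with $\cN$, and write $E_r=E^{D_r}$. We say that the path is \emph{absolutely continuous over} the open interval $\Omega$ if $f(D_r)$ is absolutely continuous for all $f\in C_c^\infty(\Omega)$. We assume this from now on.

\begin{lemma}\label{L:local}
Let $\Delta\subset\Omega$ be compact. If a bounded Borel function $g$ vanishes near $\Delta$ and $g(D_r)$ is absolutely continuous, then $E_r(\Delta)\big(\ddr g(D_r)\big)E_r(\Delta)=0$ for almost every $r$.
\end{lemma}

\begin{proof}
Choose $\chi\in C^\infty_c(\Omega)$ with $\chi=1$ on $\Delta$ and $g\chi=0$. Differentiate $g(D_r)\chi(D_r)=0$ and compress by $E_r(\Delta)$.
\end{proof}

For a Borel set $\Delta$ relatively compact in $\Omega$, choose a real $f\in C_c^\infty(\Omega)$ with $f(x)=x$ near $\overline\Delta$, and put
\[
 \dot D_r^\Delta=E_r(\Delta)\big(\ddr f(D_r)\big)E_r(\Delta).
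\]
By the lemma, another choice of $f$ changes this only for a null set of $r$. We take $f$ from a fixed sequence adapted to an exhaustion of $\Omega$ and discard one null set. The operators $\dot D_r^\Delta$ are then compatible under compression for every $r$.

\begin{defn}
The path is \emph{admissible over} $\Omega$ if $\int_0^1\|\dot D^\Delta_r\|_1\,dr<\infty$ for every compact $\Delta\subset\Omega$.
\end{defn}

Suppose, for example, that $R_r=(D_r+i)^{-1}$ is absolutely continuous. Every $f\in C_c^\infty(\R)$ is a rapidly convergent Fourier series in $(x-i)/(x+i)$, so the path is absolutely continuous over $\R$. Lemma \ref{L:local}, applied to $(f(D_r)+i)R_r-1$, gives
\[
 \dot D^\Delta_r=-(D_r+i)E_r(\Delta)\,\dot R_r\,(D_r+i)E_r(\Delta).
\]
No assumption on domains is involved. If $D_r=D_0+V_r$ with $V_r\in\cN$ absolutely continuous, this reduces to $E_r(\Delta)\dot V_rE_r(\Delta)$. Thus trace class paths and the paths of \cite{AD} are admissible. So are the paths of \cite{ACS}, by the next lemma.

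Call $\lambda\in\Omega$ a \emph{Fredholm level} if every $D_r-\lambda$ is $\tau$-Fredholm. This means that for each $r$ we have $\tau(E_r(I_\eps(\lambda)))<\infty$ for some $\eps>0$.

\begin{lemma}\label{L:Fred}
A Fredholm level lies in an open interval $\Omega'\subseteq\Omega$ such that $\sup_r\tau(E_r(\Omega'))<\infty$. The path is admissible over every open interval of Fredholm levels.
\end{lemma}

\begin{proof}
Given $r$, choose $\eps$ as above with $I_\eps(\lambda)\subseteq\Omega$, and choose $g\in C_c^\infty(I_\eps(\lambda))$ equal to $1$ on $I_{\eps/2}(\lambda)$. For $t$ near $r$ we have $\|g(D_t)-g(D_r)\|<1$. Then $E_t(I_{\eps/2}(\lambda))\wedge(1-E_r(I_\eps(\lambda)))=0$, so $\tau(E_t(I_{\eps/2}(\lambda)))\le\tau(E_r(I_\eps(\lambda)))$. Compactness gives the first claim. The second follows from $\|\dot D_r^\Delta\|_1\le\tau(E_r(\Delta))\|\ddr f(D_r)\|$.
\end{proof}

\subsection{A trace class model}
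In \cite{AS,AD} absolute continuity is reduced to Krein's theorem by passing to $f(D_r)$. For an admissible path, $f(D_1)-f(D_0)$ need not even be compact. An example, over $\Omega=(-1,1)$, is a projection whose range and kernel are infinite dimensional and are rotated into each other.

We therefore make two modifications. First we substitute $D_r$ into the standard loop of Fredholm operators with spectral flow one. This makes the path bounded without changing it in a given spectral interval. Then we remove the unwanted part of the velocity by a unitary conjugation. The second step is a version of Kato's adiabatic transport \cite{Ka} and of the quasi-adiabatic continuation of Hastings and Wen \cite{HW}.

Let $(\delta_n)$ be the standard basis of $\ell^2(\mathbb Z)$ and let $p=\Theta_{\delta_0}$. We give $\widetilde\cN=\cN\bar\otimes\cB(\ell^2(\mathbb Z))$ the trace $\tau\otimes\Tr$.

\begin{prop}\label{P:model}
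Let $\{D_r\}$ be admissible over $\Omega$ and let $J\subset\Omega$ be a compact interval. There are a trace class path $H_r$ and an absolutely continuous family of unitaries $W_r$ in $\widetilde\cN$ such that, for all Borel $\Delta\subseteq J$,
\begin{align*}
 E^{H_r}(\Delta)&=W_r^*\big(E_r(\Delta)\otimes p\big)W_r,\\
 E^{H_r}(\Delta)\dot H_rE^{H_r}(\Delta)&=W_r^*\big(\dot D_r^\Delta\otimes p\big)W_r .
\end{align*}
The first identity holds for all $r$, and the second outside a null set independent of $\Delta$.
\end{prop}

\begin{proof}
Choose $a,b\in\Omega$ with $J\subset(a,b)$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta(x)=x$ near $[a,b]$ and $\vartheta'\in C_c^\infty(\Omega)$. Put $\vartheta_\pm=\vartheta(\pm\infty)$ and
\[
 M^0(x)=\operatorname{diag}(\dots,\vartheta_-,\vartheta_-,\vartheta(x),\vartheta_+,\vartheta_+,\dots),
\]
with $\vartheta(x)$ in position $0$. The bilateral shift conjugates $M^0(+\infty)$ to $M^0(-\infty)$. Let $u(x)$ be a norm smooth family of unitaries which moves from $1$ to this shift within a compact subinterval of $\Omega$ to the right of $\supp\vartheta'$. Then $M=uM^0u^*$ takes a single value outside a compact interval $J'\subset\Omega$. Moreover $g(M(x))=g(x)p$ for every bounded Borel $g$ vanishing off $(a,b)$.

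Let $\psi$ increase from $0$ to $2\pi$, with $\psi'\in C_c^\infty(\Omega)$ and $\psi'>0$ on $J'$. Then $M$ is a smooth function of $e^{i\psi}$. Hence $M(x)=\sum_ne^{in\psi(x)}M_n$ with $\sum|n|\|M_n\|<\infty$. Since $e^{i\psi}-1\in C_c^\infty(\Omega)$, the family
\[
 B_r=\sum_ne^{in\psi(D_r)}\otimes M_n
\]
is absolutely continuous. In a spectral representation of $D_r$ it acts as multiplication by $M(x)$. So $B_r=B_r^*$, and $g(B_r)=g(D_r)\otimes p$ for $g$ as above. It follows that for compact $\Delta\subset(a,b)$ and almost every $r$,
\begin{equation}\label{Bdot}
 E^{B_r}(\Delta)\dot B_rE^{B_r}(\Delta)=\dot B_r^\Delta=\dot D_r^\Delta\otimes p .
\end{equation}

Now let $\theta$ be smooth and nondecreasing, with $\theta(x)=x$ near $J$ and $\theta'\in C_c^\infty(a,b)$. Choose $\delta>0$ and a real $\chi\in C_c^\infty(a,b)$ equal to $1$ within distance $\delta$ of $\supp\theta'$. Let $q$ be smooth, real and odd, with $q(t)=1/t$ for $|t|\ge\delta$. If $|x-y|<\delta$ and $\chi(x)\chi(y)\ne1$, then $\theta'$ vanishes between $x$ and $y$. Therefore
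\[
 \theta^{[1]}(x,y)\big(1-\chi(x)\chi(y)\big)=\big(\theta(x)-\theta(y)\big)\,q(x-y)\big(1-\chi(x)\chi(y)\big)
\]
for all $x,y$. Put
\[
 Y_r=\chi(B_r)\dot B_r\chi(B_r),\qquad X_r=T^{B_r}_{\theta^{[1]}}(Y_r),\qquad Z_r=T^{B_r}_{q(x-y)}(\dot B_r-Y_r).
\]
Then \eqref{DK} reads $\ddr\theta(B_r)=X_r+[\theta(B_r),Z_r]$. The function $\|X_r\|_1$ is integrable by \eqref{Bdot}. Also $Z_r^*=-Z_r$, and $\|Z_r\|$ is integrable.

Solve $\dot W_r=-Z_rW_r$, $W_0=1$, and set $H_r=W_r^*\theta(B_r)W_r$. Then $\dot H_r=W_r^*X_rW_r$, so $H_r$ is a trace class path. The first identity holds because $\theta^{-1}(\Delta)=\Delta$ for $\Delta\subseteq J$. The second follows from \eqref{Bdot} for $J$, because $\theta^{[1]}(x,y)\chi(x)\chi(y)=1$ near $J\times J$.
\end{proof}

\subsection{The spectral shift measure and its density}
For an admissible path, $\Phi_r(\Delta)=\tau(\dot D_r^\Delta)$ is a locally finite signed measure on $\Omega$, set equal to zero for a null set of $r$. It extends the infinitesimal spectral flow of \cite{ACS}. We keep both variables and put
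\[
 \Phi(B)=\int_0^1\Phi_r(B_r)\,dr,\qquad B_r=\{\lambda:(r,\lambda)\in B\},
\]
for relatively compact Borel sets $B\subset[0,1]\times\Omega$. Write $P(r,\lambda)=E_r(\{\lambda\})$ and $m(r,\lambda)=m(D_r,\lambda)$, and let
\[
 \Sigma_p=\{P\ne0\}\subseteq\Sigma=\{m>0\},\qquad
 \sigma(r,\lambda)=\lim_{k\to\infty}\sgn\Phi_r(I_{1/k}(\lambda)),
\]
with $\sigma=0$ where the limit does not exist. All these objects are Borel. This follows by the monotone class theorem from the continuity of $f(D_r)$ for $f\in C_c(\Omega)$.

By Lemma \ref{L:mult}, restriction to $\Sigma_p$, to $\Sigma\setminus\Sigma_p$ and to the complement of $\Sigma$ gives the Lebesgue decomposition of each $\Phi_r$. We denote these restrictions of $\Phi$ by $\Phi^{pp}$, $\Phi^{sc}$ and $\Phi^{ac}$, and put $\Phi^s=\Phi|_\Sigma$. The \emph{spectral shift measure} $\Xi$ and its parts are their images under $(r,\lambda)\mapsto\lambda$.

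\begin{thm}\label{T:ac}
For an admissible path there is a Borel family of finite signed measures $\Phi^\lambda$ on $[0,1]$ such that
\[
 \Phi(dr,d\lambda)=\Phi^\lambda(dr)\,d\lambda,\qquad |\Phi|(dr,d\lambda)=|\Phi^\lambda|(dr)\,d\lambda .
\]
In particular $\Xi$ and its parts are absolutely continuous.
\end{thm}

\begin{proof}
Let $J\subset\Omega$ be a compact interval and let $Z\subset J$ be a Borel null set. By Proposition \ref{P:model} and \eqref{BS}, $\Phi(I\times Z')=0$ for all intervals $I$ and all Borel $Z'\subseteq Z$. These rectangles form a generating $\pi$-system, so $|\Phi|([0,1]\times Z)=0$. Now apply the disintegration theorem.
\end{proof}

The density $\xi$ of $\Xi$ is the \emph{spectral shift function} of the path. We denote the densities of the parts by $\xi^{ac},\xi^{sc},\xi^{pp}$ and $\xi^s$.

\section{Spectral flow}\label{S3}

\subsection{Fredholm levels}
Our paths need not be continuous in the Riesz topology, so we use Wahl's spectral flow \cite[Sections 3 and 4]{Wa}. It is defined for a path of $\tau$-Fredholm operators such that $f(D_r)$ is norm continuous for all continuous $f$ supported near $0$. It is additive under concatenation and agrees with Phillips' spectral flow \cite{Ph} on Riesz continuous paths.

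For invertible endpoints it is the winding number of the loop $U_r=e^{2\pi i\theta(D_r)}$. Here $\theta$ increases from $0$ to $1$, and $\theta'$ is smooth, even, positive at $0$ and supported sufficiently near $0$. For a $C^1$ loop of invertibles in $1+\cL$ the winding number is $(2\pi i)^{-1}\int\tau(U_r^{-1}\dot U_r)\,dr$. By mollification in $r$ and homotopy invariance, this formula also holds for absolutely continuous loops in $1+\cL$ with $\int\|\dot U_r\|_1\,dr<\infty$. Let $\sflow(\lambda)$ be the spectral flow of $\{D_r-\lambda\}$.

\begin{thm}\label{T:Fred}
Near a Fredholm level $\lambda$ the function $\xi$ has bounded variation. If $\xi(\lambda)$ is the mean of its one-sided limits, then \eqref{ACS} holds.
\end{thm}

\begin{proof}
We may take $\lambda=0$. Let $\Omega'$ be as in Lemma \ref{L:Fred}, and take the model over a compact interval $J\subset\Omega'$ with $0$ in its interior. For smooth $f$ supported in $J$, the trace norm of $f(H_r)$ is bounded, and
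\[
 W_r^*\big(\ddr f(D_r)\otimes p\big)W_r=\ddr f(H_r)+[W_r^*\dot W_r,f(H_r)].
\]
So $\ddr f(D_r)$ has integrable trace norm. By \eqref{DK} and cyclicity of the trace,
\begin{equation}\label{chain}
 \tau\big(g(D_r)\ddr f(D_r)\big)=\int gf'\,d\Phi_r
\end{equation}
if $g=1$ or if $g$ is smooth and supported in $J$. Taking $g=1$ gives $\int f'\xi=\tau(f(D_1))-\tau(f(D_0))$. Hence $\xi'$ is a finite measure near $0$.

Put $S_j=2E_j([0,\infty))-1$ for $j=0,1$. Prolong the path at both ends by the segments $D_j+sS_j$, $0\le s\le1$, the first traversed backwards. The nonnegative spectral projection is constant on each segment, so the spectral flow is unchanged. The new path is admissible over $\Omega'$ and has invertible endpoints. Apply \eqref{chain} to it with $f=e^{2\pi i\theta}-1$ and $g=1+\bar f$. The segments contribute $\pm\int_0^1\tau(S_j\theta'(D_j+sS_j))\,ds$, and we obtain
\[
 \sflow(0)=\int\theta'\xi\,d\lambda+\tau\big((1_{[0,\infty)}-\theta)(D_1)\big)-\tau\big((1_{[0,\infty)}-\theta)(D_0)\big).
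\]
Shrink the support of $\theta'$ to $0$. Since $\theta'$ is even and $\theta(0)=\frac12$, the limit is \eqref{ACS}.
\end{proof}

\subsection{The flow of eigenvalues}
An embedded eigenvalue may disappear at any moment. Nevertheless all eigenvalues lie on countably many absolutely continuous curves, along which the Hellmann--Feynman identity holds. This needs no trace condition.

\begin{thm}\label{T:pp}
Let $\{D_r\}$ be absolutely continuous over $\Omega$. There is a real Borel function $c$ on $\Sigma_p$ such that
\begin{equation}\label{area}
 \int_{\Sigma_p} g\,d\fn=\int_0^1\sum_{\lambda:(r,\lambda)\in\Sigma_p}g(r,\lambda)\,|c(r,\lambda)|\,dr
\end{equation}
for all Borel $g\ge0$, and such that $\dot D_r^{\{\lambda\}}=c(r,\lambda)P(r,\lambda)\neq0$ at $\fn$-almost every point of $\Sigma_p$. If the path is admissible, then $\Phi^{pp}=\sigma\,\tau(P)\,\fn$ and $|\Phi^{pp}|=\tau(P)\,\fn$.
\end{thm}

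\begin{proof}
It suffices to work over a compact interval $J\subset\Omega$. Let $A_r=f(D_r)$, where $f\in C_c^\infty(\Omega)$ is real and $f(x)=x$ near $J$. Choose an absolutely continuous real function $s$ with $\|A_t-A_r\|\le|s(t)-s(r)|$. If $D_rx=\lambda x$ and $D_ty=\mu y$ with $\lambda,\mu\in J$, then
\begin{equation}\label{HF}
 (\mu-\lambda)\langle x,y\rangle=\langle(A_t-A_r)x,y\rangle .
\end{equation}
Let $(u_k)$ be dense in the unit sphere of $\cH$. The Borel sets
\[
 G_k=\{(r,\lambda)\in[0,1]\times J:\|P(r,\lambda)u_k-u_k\|<1/4\}
\]
have union $\Sigma_p\cap([0,1]\times J)$. For two points $(r,\lambda)$ and $(t,\mu)$ of $G_k$, take $x=P(r,\lambda)u_k$ and $y=P(t,\mu)u_k$. Then $|\langle x,y\rangle|\ge\frac{15}{16}-\frac14>\frac12$, so \eqref{HF} gives $|\mu-\lambda|\le2|s(t)-s(r)|$. By Lipschitz extension, $G_k$ lies in the graph of an absolutely continuous function $\ell_k$ on $[0,1]$. Make the $G_k$ disjoint, let $I_k=\{r:(r,\ell_k(r))\in G_k\}$, and put $c=\ell_k'(r)$ on $G_k$.

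Banach's indicatrix formula says that $\int_0^1 g|\ell'|\,dr=\int\sum_{\ell(r)=\lambda}g(r)\,d\lambda$ for absolutely continuous $\ell$ and Borel $g\ge0$. Summing over $k$ gives \eqref{area}.

Fix $x,y$ in a countable dense subset of $\cH$. Put $x(r)=P(r,\ell_k(r))x$ and $y(r)=P(r,\ell_k(r))y$. By Lusin's theorem, almost every $r\in I_k$ is a limit of points $t_n\in I_k\setminus\{r\}$ with $y(t_n)\to y(r)$. Apply \eqref{HF} to $x(r)$ and $y(t_n)$, and divide by $t_n-r$. In the limit,
\[
 \ell_k'(r)\langle x(r),y(r)\rangle=\langle\dot A_rx(r),y(r)\rangle .
\]
So, outside a null set of $r$, we have $\dot D_r^{\{\lambda\}}=cP$ at every eigenvalue $\lambda\in J$. By \eqref{area}, the points of $\Sigma_p$ with $r$ in that null set, or with $c=0$, form an $\fn$-null set.

For an admissible path and almost every $r$ it follows that $\Phi_r(\{\lambda\})=c\,\tau(P)$, with $0\cdot\infty=0$, and that $\sigma=\sgn c$ where $c\ne0$. The last assertion now follows from \eqref{area}.
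\end{proof}

\subsection{Crossing forms}\label{SS:forms}
From here through Subsection \ref{SS:main} we take $\cN=\cB(\cH)$ and $\tau=\Tr$.

Let $H$ be bounded and self-adjoint, with $Q,\nu,\fh_\lambda$ as in \eqref{dirint}. Let $V=\sum_k c_k\Theta_{x_k}$ be the spectral expansion of a self-adjoint $V\in\cL$. Its \emph{crossing form} is the field
\[
 v(\lambda)=\sum_kc_k\Theta_{(Qx_k)(\lambda)} .
\]
It satisfies $\int\|v\|_1\,d\nu\le\|V\|_1$. It is characterised by $\Tr(VX)=\int\Tr(v(\lambda)X(\lambda))\,d\nu$ for all bounded decomposable $X=QXQ$. At an eigenvalue it is a positive multiple of the compression of $V$ to the eigenspace, as in \cite{RS}.

Conversely, let $v$ be a measurable self-adjoint field with $\int\|v\|_1\,d\nu<\infty$. It has a measurable diagonalisation
\begin{equation}\label{diag}
 v(\lambda)=\sum_kc_k(\lambda)\Theta_{y_k(\lambda)},
\end{equation}
in which the $y_k(\lambda)$ with $c_k(\lambda)\ne0$ are orthonormal. Put $u_k^\pm=(c_k)_\pm^{1/2}y_k\in Q\cH$. The operator $\widehat v=\sum_k(\Theta_{u_k^+}-\Theta_{u_k^-})$ has crossing form $v$, and $\|\widehat v\|_1\le\int\|v\|_1\,d\nu$.

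Write $V\sim V'$ if $\Tr((V-V')X)=0$ for every bounded $X$ commuting with $H$. Such an $X$ commutes with $Q$ and is decomposable on $Q\cH$. Hence
\begin{equation}\label{split}
 V\sim QVQ+Q^\perp VQ^\perp\sim\widehat v+Q^\perp VQ^\perp .
\end{equation}

\begin{lemma}\label{L:comm}
If $V\sim V'$, then $V-V'$ is in the trace norm closure of $\{i[A,H]:A=A^*\in\cL\}$, and $\|\xi_{H+hV,H}-\xi_{H+hV',H}\|_{L^1}=o(h)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
A bounded self-adjoint $X$ which annihilates all $i[A,H]$ commutes with $H$. The first claim therefore follows from the Hahn--Banach theorem.

For bounded $Y$, the operator $e^{ihA}Ye^{-ihA}-Y=[e^{ihA}-1,Ye^{-ihA}]$ has trace zero. By \eqref{Krein}, replacing $H+hV'$ by $e^{ihA}(H+hV')e^{-ihA}$ does not change $\xi_{H+hV',H}$. The norm to be estimated is thus at most $h\|V-V'-i[A,H]\|_1+O(h^2)$, for every self-adjoint $A\in\cL$.
\end{proof}

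The next lemma shows that the crossing form determines, to first order, the distribution of the values of $\xi$. For a self-adjoint trace class operator $v$ and $x>0$, $\xi_{v,0}(x)$ is the number of eigenvalues above $x$. For $x<0$ it is minus the number of eigenvalues below $x$. If $\Psi\ge0$ is $L$-Lipschitz on $\R$ and $\Psi(0)=0$, put
\[
 \Psi^\sharp(v)=\int_\R\Psi(\xi_{v,0}(x))\,dx .
\]
Then $|\Psi^\sharp(v)-\Psi^\sharp(v')|\le L\|v-v'\|_1$. For $\Psi(x)=|x|$ we have $\Psi^\sharp(v)=\|v\|_1$.

\begin{lemma}\label{L:blow}
Let $\Psi$ be as above and let $0\le\varphi\in C_c(\R)$. Put
\[
 \Lambda_h(V)=\frac1h\int\varphi\,\Psi(\xi_{H+hV,H})\,d\lambda,\qquad
 \Lambda(V)=\int\varphi\,\Psi^\sharp(v)\,d\nu .
\]
Then $\limsup_{h\downarrow0}|\Lambda_h(V)-\Lambda(V)|\le L\Tr\big(|V|\varphi(H)Q^\perp\big)$.
\end{lemma}

\begin{proof}
First let $V=QVQ$. We must show that $\Lambda_h(V)\to\Lambda(V)$. If $V'=QV'Q$ has crossing form $v'$, then $V\sim V'+\widehat{v-v'}$. By Lemma \ref{L:comm} and Krein's bound,
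\begin{equation}\label{approx}
 \limsup_{h\downarrow0}|\Lambda_h(V)-\Lambda_h(V')|\le L\|\varphi\|_\infty\int\|v-v'\|_1\,d\nu .
\end{equation}
The same bound holds for $|\Lambda(V)-\Lambda(V')|$.

Fix $\delta>0$. Truncate the sum \eqref{diag} and round its coefficients towards zero to finitely many values. By inner regularity of the singular measure $\nu$, we obtain a field $v'$ with $\int\|v-v'\|_1\,d\nu<\delta$ of the following kind. There are finitely many disjoint compact Lebesgue null sets $K_i$, of diameter less than $\delta$ and with $\nu(K_i)>0$. On $K_i$ we have $v'(\lambda)=\sum_kc_{ik}\Theta_{y_k(\lambda)}$, a finite sum with constant nonzero coefficients and orthonormal vectors. Elsewhere $v'=0$.

Take $V'=\sum_{i,k}c_{ik}\Theta_{y_{ik}}$ with $y_{ik}=1_{K_i}y_k$. These vectors generate mutually orthogonal cyclic subspaces for $H$, and $y_{ik}$ has spectral measure $\nu|_{K_i}$. The function $F_i(x)=\int_{K_i}(t-x)^{-1}\,d\nu(t)$ is real off $K_i$. So \eqref{rankone} gives $\xi_{H+hV',H}=\sum_i\zeta_i$ almost everywhere, where
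\[
 \zeta_i(x)=\sum_k\sgn(c_{ik})\,1_{\{1+hc_{ik}F_i(x)<0\}}=\xi_{v_i,0}\Big(\frac{-1}{hF_i(x)}\Big),
 \qquad v_i=\operatorname{diag}(c_{ik})_k .
\]
By \eqref{rankone} and \eqref{Krein}, the set $\{1+hcF_i<0\}$ has measure $h|c|\nu(K_i)$ for every real $c$. This is Boole's identity. It says that $-1/(hF_i)$ carries Lebesgue measure to $h\nu(K_i)$ times Lebesgue measure. Hence
\[
 \frac1h\int\Psi(\zeta_i)\,dx=\nu(K_i)\,\Psi^\sharp(v_i).
\]
Since $|F_i(x)|\le\nu(K_i)/\operatorname{dist}(x,K_i)$, the function $\zeta_i$ is supported within distance $O(h)$ of $K_i$. For small $h$ these supports are disjoint. Therefore
\[
 |\Lambda_h(V')-\Lambda(V')|\le L\|V\|_1\sup_{|x-y|\le2\delta}|\varphi(x)-\varphi(y)| .
\]
Use \eqref{approx} and let $\delta\to0$.

For general $V$, put $V''=Q^\perp VQ^\perp$. By \eqref{split}, Lemma \ref{L:comm} and additivity for direct sums,
\[
 \xi_{H+hV,H}=\xi_{H+hQVQ,H}+\xi_{H+hV'',H}+o(h)\qquad\text{in }L^1 .
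\]
Since $\pm V''\le Q^\perp|V|Q^\perp$, formula \eqref{BS} gives
\[
 \frac1h\int\varphi\,|\xi_{H+hV'',H}|\,d\lambda\le\frac1h\int_0^h\Tr\big(Q^\perp|V|Q^\perp\varphi(H+sV'')\big)\,ds .
\]
The right side tends to $\Tr(|V|\varphi(H)Q^\perp)$. The lemma follows from the first case and the Lipschitz property of $\Psi$.
\end{proof}

\subsection{An upper bound for the number of crossings}
The exceptional set in the following lemma depends only on $H^+$ and $H^-$. This allows us to apply it to uncountably many operators $H$ at once.

\begin{lemma}\label{L:squeeze}
Let $K\in\cL$ satisfy $\Theta_{e_n}\le C_nK$ for all $n$, with some constants $C_n>0$. Let $H,H^\pm$ be bounded and self-adjoint, with $H^\pm-H\in\cL$, $H^-\le H-K$ and $H+K\le H^+$. Then $m(H,\lambda)\le\xi_{H^+,H^-}(\lambda)$ at every Lebesgue point $\lambda$ of $\xi_{H^+,H^-}$.
\end{lemma}

\begin{proof}
Let $F$ be as in Definition \ref{D:mult}. Define $G:\mathbb C^F\to\cH$ by $Ga=c\sum_{n\in F}a_ne_n$, with $c>0$ so small that $GG^*\le K$. Put $z=\lambda+i\eps$ and $T=G^*(H-z)^{-1}G$. We have
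\[
 \operatorname{Im}\langle Ta,a\rangle\ge(2\eps)^{-1}\|E^H(I_\eps(\lambda))Ga\|^2 .
\]
So the imaginary parts of all eigenvalues $t_k$ of $T$ tend to $+\infty$ as $\eps\downarrow0$. The numbers $z_k=-1/t_k$ therefore lie in the upper half-plane and tend to $0$.

Let $\eta=\xi_{H+GG^*,H-GG^*}$. The resolvent identity gives $G^*(H+sGG^*-z)^{-1}G=T(1+sT)^{-1}$. By \eqref{BS},
\[
 \frac1\pi\operatorname{Im}\int\frac{\eta(x)}{x-z}\,dx
 =\frac1\pi\operatorname{Im}\int_{-1}^1\Tr\big(T(1+sT)^{-1}\big)\,ds
 =\sum_{k}\frac1\pi\int_{-1}^1\operatorname{Im}\frac1{s-z_k}\,ds ,
\]
and this tends to $\#F$. Finally $\xi_{H^+,H^-}\ge\eta$ almost everywhere, and the Poisson integral of $\xi_{H^+,H^-}$ converges to its value at each Lebesgue point.
\end{proof}

Now let $H_r$ be a trace class path, and let $\Phi,\Sigma,m,\sigma$ refer to it, with $\Omega=\R$. We allow the orthonormal basis used to define $m(r,\lambda)$ to depend on $r$, provided that each $e_n(r)$ is absolutely continuous. This affects neither measurability nor Lemma \ref{L:mult}.

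Let $Q_r,\nu_r,\fh_{r,\lambda}$ belong to $H_r$, and let $v_r$ be the crossing form of $\dot H_r$. Define finite positive measures on $[0,1]\times\R$ by
\[
 \beta_\Psi(B)=\int_0^1\!\int_{B_r}\Psi^\sharp(v_r)\,d\nu_r\,dr,\qquad
 \gamma(B)=\int_0^1\Tr\big(|\dot H_r|E^{H_r}(B_r)Q_r^\perp\big)\,dr .
\]
Let $\beta$ be $\beta_\Psi$ for $\Psi(x)=|x|$.

The integrands are measurable in $r$. Indeed $Q_r=E^{H_r}(\Sigma_r)$ is measurable. By Lemma \ref{L:blow}, $\int\varphi\Psi^\sharp(v_r)\,d\nu_r$ is the limit of the measurable functions $h^{-1}\int\varphi\Psi(\xi_{H_r+hQ_r\dot H_rQ_r,H_r})\,d\lambda$. By Lemma \ref{L:mult}, $\beta_\Psi$ is carried by $\Sigma$, and $\gamma(\Sigma)=0$.

\begin{prop}\label{P:upper}
We have $m\,\fn\le\beta$. In particular $\sum_rm(r,\lambda)<\infty$ for almost every $\lambda$.
\end{prop}

\begin{proof}
We first show that, for every interval $I\subseteq[0,1]$,
\begin{equation}\label{rough}
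 \int_{I\times\R}m\,d\fn\le\int_I\|\dot H_r\|_1\,dr .
\end{equation}
Let $u(r)$ be an absolutely continuous curve in $\cH$ and put $g=1+\|\dot u\|$. The Cauchy--Schwarz inequality gives
\[
 \Theta_{u(r)}\le2\Theta_{u(0)}+2\|g\|_{L^1}\int_0^1g(s)^{-1}\Theta_{\dot u(s)}\,ds .
\]
The right side is trace class and independent of $r$. Sum these bounds for $u=e_n$ with small positive weights. We obtain $K\ge0$, of arbitrarily small trace, such that $\Theta_{e_n(r)}\le C_nK$ for all $n$ and $r$.

For $[a,b]\subseteq[0,1]$ put
\[
 H^\pm=H_a\pm\Big(K+\int_a^b(\dot H_s)_\pm\,ds\Big),
\]
where $(\dot H_s)_\pm\ge0$ are the positive and negative parts. Lemma \ref{L:squeeze} applies to every $H_r$ with $r\in[a,b]$. Hence
\[
 \int\sup_{r\in[a,b]}m(r,\lambda)\,d\lambda\le\Tr(H^+-H^-)=\int_a^b\|\dot H_s\|_1\,ds+2\Tr K .
\]
Let $\Tr K\to0$, sum over dyadic partitions of $I$, and use monotone convergence as in \eqref{dyadic}. This proves \eqref{rough}.

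We now apply \eqref{rough} to other paths with the same crossings. Fix $C>\sup_r\|H_r\|$. Let $f$ be a real polynomial with $\varphi=f'>0$ on $[-C,C]$. The operators $f(H_r)$ and $H_r$ have the same commutant. By cyclicity of the trace and \eqref{split},
\[
 \ddr f(H_r)\sim\varphi(H_r)^{1/2}\dot H_r\varphi(H_r)^{1/2}
 \sim\widehat{\varphi v_r}+\varphi(H_r)^{1/2}Q_r^\perp\dot H_rQ_r^\perp\varphi(H_r)^{1/2}.
\]
Let $A^{(1)}=0,A^{(2)},\dots$ be dense in the self-adjoint part of $\cL$. Lemma \ref{L:comm}, applied to $f(H_r)$, gives
\begin{equation}\label{inf}
 \inf_k\big\|\ddr f(H_r)-i[A^{(k)},f(H_r)]\big\|_1
 \le\int\varphi\|v_r\|_1\,d\nu_r+\Tr\big(|\dot H_r|\varphi(H_r)Q_r^\perp\big).
\end{equation}

Given $l$, let $A_r$ be the first of $A^{(1)},\dots,A^{(l)}$ which minimises the norm on the left. Solve $\dot W_r=iA_rW_r$, $W_0=1$. Then $W_r^*f(H_r)W_r$ is a trace class path, and the trace norm of its derivative is that minimum. With respect to the basis $W_r^*e_n(r)$, its multiplicity at $f(\lambda)$ is $m(r,\lambda)$. By \eqref{rough} and a change of variable,
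\[
 \int_{I\times\R}\varphi\,m\,d\fn\le\int_I\min_{k\le l}\big\|\ddr f(H_r)-i[A^{(k)},f(H_r)]\big\|_1\,dr .
\]
Let $l\to\infty$. Dominated convergence and \eqref{inf} give
\[
 \int_{I\times\R}\varphi\,m\,d\fn\le\int_{I\times\R}\varphi\,d(\beta+\gamma).
\]
All these measures are finite and carried by $[0,1]\times[-C,C]$. By the Weierstrass theorem the inequality extends to all continuous $\varphi\ge0$. As $I$ is arbitrary, $m\,\fn\le\beta+\gamma$. Restrict this inequality to $\Sigma$.
\end{proof}

\subsection{The jumps of the spectral shift function}
We keep the trace class path $H_r$. Let $w(r,\lambda)=\Phi^\lambda(\{r\})$, with $\Phi^\lambda$ as in Theorem \ref{T:ac}. This Borel function records the jump of the spectral shift function at level $\lambda$ as the path parameter passes $r$.

\begin{prop}\label{P:jump}
If $\Psi\ge0$ is Lipschitz and vanishes near $0$, then $1_\Sigma\Psi(w)\,\fn=\beta_\Psi$.
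\end{prop}

\begin{proof}
Extend $H_r$ to be constant for $r\le0$ and for $r\ge1$. For $0\le\phi\in C_c(\R^2)$ put
\[
 \Gamma_h=\frac1h\iint\phi(r,\lambda)\,\Psi\big(\Phi^\lambda((r,r+h])\big)\,dr\,d\lambda .
\]
We evaluate this integral in both orders.

Fix $\lambda$, and suppose that $\Psi=0$ on $[-\delta,\delta]$. Let $r_1,\dots,r_n$ be the points where $|w(r,\lambda)|\ge\delta/2$. For small $h$, an interval of length $h$ which misses these points has $|\Phi^\lambda|$-measure less than $\delta$. So the integrand vanishes unless $r\in[r_k-h,r_k)$ for some $k$. On that interval, $\Phi^\lambda((r,r+h])\to w(r_k,\lambda)$ uniformly. The inner integral, divided by $h$, thus tends to $\sum_r\phi(r,\lambda)\Psi(w(r,\lambda))$. It is bounded by the integrable function $L\|\phi\|_\infty|\Phi^\lambda|([0,1])$, where $L$ is the Lipschitz constant. Hence
\[
 \Gamma_h\to\int\phi\,\Psi(w)\,d\fn .
\]

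Now fix $r$. By \eqref{BS}, $\Phi^\lambda((r,r+h])=\xi_{H_{r+h},H_r}(\lambda)$ for almost every $\lambda$. Put
\[
 a_h(r)=\Big|\frac1h\int\phi(r,\cdot)\,\Psi(\xi_{H_{r+h},H_r})\,d\lambda-\int\phi(r,\cdot)\,\Psi^\sharp(v_r)\,d\nu_r\Big| .
\]
By \eqref{diff}, Krein's bound and Lemma \ref{L:blow}, for almost every $r$,
\[
 \limsup_{h\downarrow0}a_h(r)\le L\Tr\big(|\dot H_r|\phi(r,H_r)Q_r^\perp\big).
\]
Moreover
\[
 a_h(r)\le L\|\phi\|_\infty\Big(\frac1h\int_r^{r+h}\|\dot H_s\|_1\,ds+\|\dot H_r\|_1\Big).
\]
This majorant converges almost everywhere and in $L^1$. Apply Fatou's lemma to the majorant minus $a_h$. We obtain
\[
 \Big|\int\phi\,\Psi(w)\,d\fn-\int\phi\,d\beta_\Psi\Big|\le L\int\phi\,d\gamma .
\]
So the finite signed measure $\Psi(w)\,\fn-\beta_\Psi$ lies between $-L\gamma$ and $L\gamma$. Its restriction to $\Sigma$ is therefore zero.
\end{proof}

\subsection{The crossing formula}\label{SS:main}
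We can now prove part (iv) of the Main Theorem.

\begin{thm}\label{T:main}
Let $\{D_r\}$ be admissible over $\Omega$, with $(\cN,\tau)=(\cB(\cH),\Tr)$. Then
\begin{equation}\label{final}
 \Phi^s=\sigma\,m\,\fn,\qquad|\Phi^s|=m\,\fn .
\end{equation}
For almost every $\lambda\in\Omega$ the following hold.
\begin{enumerate}
\item[(a)] The sum $\sum_rm(r,\lambda)$ is finite, and $\sigma(r,\lambda)=\pm1$ whenever $m(r,\lambda)>0$.
\item[(b)] If $\lambda$ is an eigenvalue of $D_r$, then $m(r,\lambda)=\dim\ker(D_r-\lambda)$.
\item[(c)] The numbers $\xi^{pp}(\lambda)$ and $\xi^{sc}(\lambda)$ are the sums of $\sigma(r,\lambda)m(r,\lambda)$ over those $r$ for which $\lambda$ is, respectively is not, an eigenvalue of $D_r$.
\end{enumerate}
Two choices of basis give the same $m$ outside an $\fn$-null set. For almost every $r$, the function $m(r,\cdot)$ agrees $|\Phi_r^s|$-almost everywhere with the spectral multiplicity of the singular part of $D_r$.
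\end{thm}

\begin{proof}
The assertions are local in $\lambda$. Take the model of Proposition \ref{P:model} over $J$, with the moving basis $W_r^*(e_n\otimes\delta_k)$. The vectors with $k\ne0$ have no spectral mass in $J$. So, over the interior of $J$, the path and its model have the same $\Phi_r$, $\sigma$ and $m$, and the same eigenvalues and spectral multiplicities. We may therefore work with a trace class path and a moving basis.

Apply Proposition \ref{P:jump} with $\Psi(x)=(|x|-1/k)_+$ and let $k\to\infty$. This gives
\begin{equation}\label{wbeta}
 1_\Sigma|w|\,\fn=\beta .
\end{equation}

Next take $\Psi=\operatorname{dist}(\cdot,\R\setminus O)$, where $O$ is an open interval with rational ends and $0\notin\overline O$. Proposition \ref{P:jump} shows that $\beta_\Psi$ vanishes on $\{w\notin O\}$. There are countably many such $O$. Hence, for almost every $r$ and $\nu_r$-almost every $\lambda$, the counting function $\xi_{v_r(\lambda),0}$ takes almost everywhere only the values $0$ and $w(r,\lambda)$.

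Suppose that $v_r(\lambda)\ne0$ at such a point. Then $v_r(\lambda)$ has exactly one nonzero eigenvalue. This eigenvalue has multiplicity $|w|$ and has the sign of $w$. Using Lemma \ref{L:mult}, and discarding a further $\nu_r$-null set, we get
\begin{equation}\label{ranks}
 |w(r,\lambda)|=\operatorname{rank}v_r(\lambda)\le\dim\fh_{r,\lambda}\le m(r,\lambda).
\end{equation}
Thus $|w|\le m$ almost everywhere for $\beta$. By \eqref{wbeta}, the same holds $\fn$-almost everywhere on $\Sigma$. Together with Proposition \ref{P:upper} this gives
\[
 m\,\fn\le\beta=1_\Sigma|w|\,\fn\le m\,\fn .
\]
These finite measures are therefore equal, and $|w|=m$ holds $\fn$-almost everywhere on $\Sigma$. Since $m\ge1$ on $\Sigma$, a Borel subset of $\Sigma$ is $\beta$-null if and only if it is $\fn$-null.

Almost every level meets $\Sigma$ in a finite set, so Theorem \ref{T:ac} gives $\Phi^s=1_\Sigma w\,\fn$. For almost every $r$,
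\[
 \Phi_r^s=\Tr(v_r)\,\nu_r=\sgn(w)\,\|v_r\|_1\,\nu_r .
\]
Differentiation of $\Phi_r$ with respect to $|\Phi_r|$ shows that $\sigma=\sgn w$ almost everywhere for $\beta$. Hence this holds $\fn$-almost everywhere on $\Sigma$. This proves \eqref{final} and (a). Restriction to $\Sigma_p$ and to $\Sigma\setminus\Sigma_p$ gives (c).

We now know that equality holds throughout \eqref{ranks}, for almost every $r$ and $|\Phi^s_r|$-almost every $\lambda$. This is the assertion about spectral multiplicity. At an eigenvalue, $\dim\fh_{r,\lambda}$ is the dimension of the eigenspace. So the Borel subset of $\Sigma_p$ on which (b) fails is $\beta$-null, and therefore $\fn$-null. Finally, the locally finite measure $m\,\fn=|\Phi^s|$ does not depend on the basis, and it determines $m$ outside an $\fn$-null set.
\end{proof}

Equality in \eqref{ranks} also shows that, at the same points, the crossing form is a nonzero multiple of the identity. All the singular spectrum at a typical crossing thus moves at one speed.

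\subsection{Schr\"odinger operators and two examples}
For $n\le3$, the integrality of $\xi^s$ in the next statement is the theorem of Azamov and Daniels \cite{AD}.

\begin{cor}
Let $n\ge1$, and let $U\in L^\infty(\R^n)$ and $V\in L^1(\R^n)\cap L^\infty(\R^n)$ be real. Then $D_r=-\nabla^2+U+rV$ is admissible over $\R$. In particular Theorem \ref{T:main} applies, and $\xi^s$, $\xi^{pp}$ and $\xi^{sc}$ are integer valued almost everywhere.
\end{cor}

\begin{proof}
By the Feynman--Kac formula, the kernel of $e^{-D_r}$ is bounded by a constant times that of $e^{\nabla^2}$, uniformly in $r\in[0,1]$. So the Hilbert--Schmidt norms of $|V|^{1/2}e^{-D_r}$ are bounded. The same is then true of $|V|^{1/2}E_r(\Delta)$ for compact $\Delta$. Hence $\sup_r\|E_r(\Delta)VE_r(\Delta)\|_1<\infty$.
\end{proof}

Crossings which are not eigenvalues do occur. Following \cite{SW}, let $\mu=\sum_{n\ge1}4^{-n}\sum_{k=1}^{2^n}\delta_{k2^{-n}}$, a sum of point masses. Let $D_0$ be multiplication by $x$ on $L^2(\mu)$ and let $D_r=D_0+r\Theta_1$. We have $\int(t-x)^{-2}\,d\mu(t)=\infty$ for all $x\in[0,1]$. By the Aronszajn--Donoghue theory, the spectrum of $D_r$ in $[0,1]$ is purely singular continuous for every $r>0$. It fills this interval, and the vector $1$ is cyclic. So $\xi=\xi^{sc}$ on $[0,1]$, and this function is nonzero on a set of positive measure.

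The restriction to $\cB(\cH)$ in Theorem \ref{T:main} cannot simply be dropped. Let $\nu$ be the Cantor measure, let $\cN=L^\infty(\nu)$ with $\tau=\int\cdot\,d\nu$, and let $D_r$ be multiplication by $x+r$. Then $\Phi=\Phi^{sc}$ and $\Phi^\lambda(I)=\nu(\lambda-I)$. These measures have no atoms, so $\Phi^{sc}$ is not of the form $g\,\fn$ for any Borel function $g$.

\begin{thebibliography}{99}
\bibitem{ACLR} A. Alexander, A. Carey, G. Levitina, A. Rennie, \emph{Analytic spectral flow formula for unitaries and Levinson's theorem}, arXiv:2604.22451.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{Az1} N. A. Azamov, \emph{Absolutely continuous and singular spectral shift functions}, Dissertationes Math. \textbf{480} (2011); arXiv:0810.2072.
\bibitem{Az3} N. A. Azamov, \emph{Non-trivial singular spectral shift functions exist}, arXiv:1008.4231.
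\bibitem{Az2} N. A. Azamov, \emph{Spectral flow inside essential spectrum}, Dissertationes Math. \textbf{518} (2016); arXiv:1407.3551.
\bibitem{Az4} N. A. Azamov, \emph{Relative stability of singular spectrum}, arXiv:2110.13360.
\bibitem{ACDS} N. A. Azamov, A. L. Carey, P. G. Dodds, F. A. Sukochev, \emph{Operator integrals, spectral shift, and spectral flow}, Canad. J. Math. \textbf{61} (2009), 241--263.
\bibitem{ACS} N. A. Azamov, A. L. Carey, F. A. Sukochev, \emph{The spectral shift function and spectral flow}, Comm. Math. Phys. \textbf{276} (2007), 51--91.
\bibitem{AD} N. A. Azamov, T. Daniels, \emph{Singular spectral shift function for Schr\"odinger operators}, arXiv:1608.04184.
\bibitem{ADS} N. A. Azamov, P. G. Dodds, F. A. Sukochev, \emph{The Krein spectral shift function in semifinite von Neumann algebras}, Integral Equations Operator Theory \textbf{55} (2006), 347--362.
\bibitem{AS} N. A. Azamov, F. A. Sukochev, \emph{Spectral averaging for trace compatible operators}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1769--1778.
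\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, \emph{Remarks on the spectral shift function}, J. Soviet Math. \textbf{3} (1975), 408--419.
\bibitem{CP} A. L. Carey, J. Phillips, \emph{Spectral flow in Fredholm modules, eta invariants and the JLO cocycle}, K-Theory \textbf{31} (2004), 135--194.
\bibitem{CPS} A. L. Carey, D. Potapov, F. A. Sukochev, \emph{Spectral flow is the integral of one forms on the Banach manifold of self adjoint Fredholm operators}, Adv. Math. \textbf{222} (2009), 1809--1849.
\bibitem{CPi} R. W. Carey, J. D. Pincus, \emph{Mosaics, principal functions, and mean motion in von Neumann algebras}, Acta Math. \textbf{138} (1977), 153--218.
\bibitem{Da} T. Daniels, \emph{The singular spectral shift function for relatively trace class perturbations}, PhD thesis, Flinders University, 2018.
\bibitem{Di} J. Dixmier, \emph{Von Neumann algebras}, North-Holland, 1981.
\bibitem{HW} M. B. Hastings, X.-G. Wen, \emph{Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance}, Phys. Rev. B \textbf{72} (2005), 045141.
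\bibitem{Ka} T. Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.
\bibitem{Kr} M. G. Krein, \emph{On the trace formula in perturbation theory}, Mat. Sb. \textbf{33} (1953), 597--626.
\bibitem{LST} C. Liaw, E. Saksman, S. Treil, \emph{Analysis of the singular spectrum for general perturbations}, arXiv:2608.22563.
\bibitem{LT} C. Liaw, S. Treil, \emph{Matrix measures and finite rank perturbations of self-adjoint operators}, arXiv:1806.08856.
\bibitem{MD} A. Mallick, D. R. Dolai, \emph{Multiplicity theorem of singular spectrum for general Anderson type Hamiltonian}, arXiv:1709.01774.
\bibitem{Ph} J. Phillips, \emph{Spectral flow in type I and II factors: a new approach}, Fields Inst. Commun. \textbf{17} (1997), 137--153.
\bibitem{RS} J. Robbin, D. Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. \textbf{27} (1995), 1--33.
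\bibitem{SW} B. Simon, T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.
\bibitem{Wa} C. Wahl, \emph{Spectral flow and winding number in von Neumann algebras}, J. Inst. Math. Jussieu \textbf{7} (2008), 589--619; arXiv:math/0608030.
\end{thebibliography}
\end{document}
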